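\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\overset{{\rm P}}{\to}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On early and intermediate levels of nested infinite occupancy scheme in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the allocation of $n$ balls over a nested hierarchy of boxes whose random probabilities arise by repeatedly splitting a unit mass. Gnedin and Iksanov proved a functional central limit theorem for the cumulative occupancy counts in fixed levels. For stick-breaking environments, finite-dimensional limit theorems have since been obtained for levels $j=o((\log n)^{1/2})$. We prove a functional limit theorem for all levels $j=o(\log n)$, a range which cannot be enlarged. The fragmentation law is general, no second-order expansion of its mean counting function is assumed, and the limit need not be Gaussian. For stick-breaking, the result confirms a conjecture of Iksanov, Marynych and Samoilenko.
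\end{abstract}

\section{Introduction}

Karlin's occupancy scheme \cite{Karlin} allocates balls independently to boxes $1,2,\ldots$ according to a fixed probability distribution with infinite support; see \cite{GHP} for a survey. In a random environment this distribution is replaced by a sequence $(P_k)_{k\in\mn}$ of positive random variables with sum one, and the balls are independent only conditionally on that sequence. The basic example is the homogeneous residual allocation, or stick-breaking, model
\begin{equation}\label{BS}
P_k=U_1\cdots U_{k-1}(1-U_k),\quad k\in\mn,
\end{equation}
with independent and identically distributed $U_i\in(0,1)$. The resulting scheme is called the Bernoulli sieve. For beta$(\theta,1)$ factors it generates the Ewens partition.

The nested scheme, introduced by Bertoin \cite{Bertoin}, uses $(P_k)_{k\in\mn}$ as a {\it fragmentation law}. Its boxes are the finite words $v$ over $\mn$, and the level of a box is its length $|v|$. Attach to the words independent copies $(P^{(v)}_k)_{k\in\mn}$ of $(P_k)_{k\in\mn}$, with $P_k^{(\varnothing)}=P_k$, and put
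$$P(\varnothing)=1,\qquad P(vk)=P(v)P_k^{(v)}.$$
Given this environment, the balls descend the tree independently, a ball in box $v$ passing to box $vk$ with probability $P^{(v)}_k$. Let $Z_n(v)$ be the number of the first $n$ balls that visit $v$. We are concerned with the cumulative counts
$$K_{n,j}(s):=\#\{v:\ |v|=j,\ Z_n(v)\geq \lceil n^{1-s}\rceil\},\quad s\in[0,1].$$
In particular, $K_{n,j}(1)$ counts the occupied boxes of level $j$. All balls are separated at a level of order $\log n$ \cite{Joseph}. Accordingly, a level $j$ is called {\it early} if it is fixed, {\it intermediate} if $j\to\infty$ and $j=o(\log n)$, and {\it late} if it is of order $\log n$.

For early levels, Gnedin and Iksanov \cite{GI} proved a joint functional central limit theorem for a general class of fragmentation laws. A counterpart without centering is due to Braganets and Iksanov \cite{BI23}. Late levels were analysed in \cite{Bertoin,IM}; there the limits involve Biggins martingales and depend on the whole tree.

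Intermediate levels have been studied under \eqref{BS}, for $s=1$ and in the sense of finite-dimensional distributions. When $\log U_1$ has finite variance and $\log(1-U_1)$ has finite mean, a central limit theorem was proved for $j=o((\log n)^{1/3})$ by Buraczewski, Dovgay and Iksanov \cite{BDI}, and for $j=o((\log n)^{1/2})$ by Iksanov, Marynych and Samoilenko \cite{IMS}. Stable limits for the underlying branching process, with $j$ again restricted to a power of $\log n$, appear in \cite{IMR}. The case of infinite mean is treated in \cite{BI25}, under second-order assumptions and for $j$ at most $o((\log n)^{1/3})$. To our knowledge, the levels between $(\log n)^{1/2}$ and $\log n$ have remained open. Even the law of large numbers there is stated in \cite{IMS} as a conjecture. For the related but more explicit profile of a random recursive tree, the full intermediate range is understood \cite{FHN,IK}.

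Our Theorem \ref{main} extends the main theorem of \cite{GI} to all intermediate levels, with functional convergence in both $s$ and the level. It also needs weaker assumptions than \cite{GI}, and it covers Gaussian, stable and other limits at once. Applied to \eqref{BS}, it extends the limit theorems for occupancy counts in \cite{BDI,IMS,BI25} to $j=o(\log n)$ with no condition on $\log(1-U_1)$ (Theorem \ref{sieve}), and it proves the conjecture of \cite{IMS} (Corollary \ref{conj}).

As in \cite{GI,BDI,IMS}, we compare a count with its conditional mean given the first level. We also use exponential tilting and a decomposition over generations, which are classical for branching random walks \cite{Biggins}. Asymptotics of growing convolution powers were derived from tilting and a local limit theorem by Buraczewski, Iksanov and Marynych \cite{BIM}, and Lemma \ref{conv}(c) is a version of their formula. The main new ingredient is Theorem \ref{root}, which bounds the error of the comparison in all levels simultaneously.

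\section{Main result}

Put $T(v):=-\log P(v)$ and, for $j\in\mn_0$ and $x\in\mr$,
$$N_j(x):=\#\{v:\ |v|=j,\ T(v)\leq x\},\qquad V_j(x):=\me N_j(x).$$
These functions vanish for $x<0$ and are bounded by $e^x$. We write $N=N_1$ and $V=V_1$. With the notation $(f*g)(x):=\int_{[0,\infty)}f(x-y)\,\dd g(y)$, the branching property gives $V_j=V*V_{j-1}$, where $V_0=\one_{[0,\infty)}$. Let
$$\varphi(\lambda):=\me\sum_{k\in\mn}P_k^\lambda=\int_{[0,\infty)}e^{-\lambda x}\,\dd V(x),\quad\lambda>0.$$

The limits below are linear transforms of a process $W$ with paths in the Skorokhod space $D[0,\infty)$. Given $\omega>0$, define $R_1:=W$ and
$$R_j(s):=\omega(j-1)\int_0^s(s-y)^{\omega(j-1)-1}W(y)\,\dd y,\quad s\geq0,\ j\geq2,$$
$$\mathcal{L}(\theta):=\frac{\theta^{\omega+1}}{\Gamma(\omega+1)}\int_0^\infty e^{-\theta y}W(y)\,\dd y,\quad\theta>0.$$
For processes indexed by $(u,s)\in(0,\infty)\times(0,1]$, {\it locally uniform} weak convergence means weak convergence in the supremum norm on every compact subset.

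\begin{thm}\label{main}
Suppose that
\begin{itemize}
\item[\rm(i)] $V$ is regularly varying at $\infty$ with index $\omega>0$;
\item[\rm(ii)] for some $p\in(1,2]$ and some function $a$, regularly varying at $\infty$ with index $\gamma>0$,
$$\me\sup_{x\in[0,\,t]}|N(x)-V(x)|^p=O(a(t)^p),\quad t\to\infty;$$
\item[\rm(iii)] $(N(t\,\cdot)-V(t\,\cdot))/a(t)\Rightarrow W(\cdot)$ as $t\to\infty$ in the $M_1$-topology on $D[0,\infty)$.
\end{itemize}
Then the following hold as $n\to\infty$.

\smallskip\noindent{\rm(a)} In the product $J_1$-topology on $D[0,1]^\mn$,
\begin{equation}\label{early}
\bigg(\frac{K_{n,j}(\cdot)-\me K_{n,j}(\cdot)}{a(\log n)V_{j-1}(\log n)}\bigg)_{j\geq2}~\Rightarrow~(R_j(\cdot))_{j\geq2}.
\end{equation}
The coordinate $j=1$ may be included if $W$ is a.s.\ continuous and
\begin{equation}\label{lev1}
V(t+1)-V(t)=O(t^\beta),\quad t\to\infty,\quad\text{for some }\beta\in[0,2\gamma).
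\end{equation}

\noindent{\rm(b)} Let $j_n\to\infty$ and $j_n=o(\log n)$, and put $h_n:=(\log n)/j_n$. Locally uniformly in $(u,s)\in(0,\infty)\times(0,1]$,
\begin{equation}\label{inter}
\frac{V(h_n)}{a(h_n)}\bigg(\frac{K_{n,\lfloor j_nu\rfloor}(s)}{\me K_{n,\lfloor j_nu\rfloor}(s)}-1\bigg)~\Rightarrow~\mathcal{L}(\omega u/s)
\end{equation}
and, with $j=\lfloor j_nu\rfloor$,
\begin{equation}\label{mean}
\me K_{n,j}(s)~\sim~V_j(s\log n)~\sim~(2\pi\omega j)^{-1/2}\inf_{\lambda>0}\varphi(\lambda)^jn^{\lambda s}.
\end{equation}

\noindent{\rm(c)} If
\begin{equation}\label{smooth}
V(t+1)-V(t)=o(a(t)),\quad t\to\infty,
\end{equation}
then every mean $\me K_{n,j}(s)$ in {\rm(a)} and in \eqref{inter} may be replaced by $V_j(s\log n)$.
\end{thm}

\begin{rem}
Theorem 2.1 of \cite{GI} assumes $V(t)=ct^\omega+O(t^{\omega-\varepsilon})$ for some $\varepsilon\in(0,\omega]$. It requires (ii) with $p=2$, $a(t)={\rm const}\cdot t^\gamma$ and $\omega-\min(1,\varepsilon)<\gamma<\omega$, and (iii) in the stronger $J_1$-topology with a locally H\"older continuous Gaussian limit. These assumptions imply \eqref{smooth}, hence \eqref{lev1}. By Lemma 3.1(a) of \cite{GI} they also give $V_j(t)=c_jt^{\omega j}+O(t^{\omega j-\varepsilon})$ with $c_j=(c\Gamma(\omega+1))^j/\Gamma(\omega j+1)$. That theorem is therefore a special case of (a) and (c). Moreover, (b) applies to every fragmentation law it covers, including the regenerative and Poisson--Kingman laws considered in \cite{GI}.
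\end{rem}

\begin{rem}
The condition $j_n=o(\log n)$ cannot be relaxed to $j_n=O(\log n)$. If $j_n$ is of order $\log n$, the left-hand side of \eqref{inter} is bounded below by a constant. It then cannot converge to a nondegenerate Gaussian limit, which is what $\mathcal{L}$ is in the basic examples.
\end{rem}

Let $\cF_k$ be the $\sigma$-algebra generated by the $P(v)$ with $|v|\leq k$. The reason behind Theorem \ref{main} is that, in all early and intermediate levels, the fluctuations come from $\cF_1$. This property is called root dominance in \cite{IMS}. The following quantitative form of it does not need (iii).

\begin{thm}\label{root}
Suppose {\rm(i)} and {\rm(ii)}. There are constants $\kappa,\lambda_0>0$ and random variables $\Xi_n\geq0$ with $\sup_{n\geq2}\me\,\Xi_n<\infty$ such that, almost surely,
\begin{equation}\label{rootineq}
\big|K_{n,j}(s)-\me(K_{n,j}(s)\mid\cF_1)\big|\leq\Xi_n\,\lambda^\kappa\,a(1/\lambda)\,j^{-1/2}\varphi(\lambda)^{j-1}n^{\lambda s}
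\end{equation}
for all $n\geq2$, $j\geq2$, $s\in[0,1]$ and $\lambda\in(0,\lambda_0]$.
\end{thm}

\section{Proofs of Theorems \ref{main} and \ref{root}}

In this section $t:=\log n$. The letter $C$ stands for finite constants which do not depend on $n$, on the level, or on the arguments of the functions being estimated. Passing to an asymptotically equivalent function, we assume that $a$ is continuous, nondecreasing and at least $1$ on $[0,\infty)$. Since $N(x)\leq e^x$, condition (ii) then reads
\begin{equation}\label{Lp}
\Big\|\sup_{x\leq y}|N(x)-V(x)|\Big\|_p\leq Ca(y),\quad y\geq0,
\end{equation}
where $\|\cdot\|_p$ is the $L^p$-norm.

\subsection{Auxiliary results}

Let $\mathcal{M}$ be the class of nondecreasing right-continuous functions on $\mr$ that vanish on $(-\infty,0)$. For $f\in\mathcal{M}$ and $\lambda>0$ put
$$\widehat f(\lambda):=\int_{[0,\infty)}e^{-\lambda y}\,\dd f(y)=\lambda\int_0^\infty e^{-\lambda y}f(y)\,\dd y.$$
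The function $\widehat f$ is nonincreasing, $\widehat{V_j}=\varphi^j$, and
\begin{equation}\label{chern}
f(x)\leq e^{\lambda x}\widehat f(\lambda),\quad x\in\mr.
\end{equation}
Karamata's theorem \cite[Theorem 1.7.1]{BGT} says that $f$ is regularly varying at $\infty$ with index $\rho\geq0$ if and only if $x\mapsto\widehat f(1/x)$ is, and that in this case $\widehat f(1/x)\sim\Gamma(\rho+1)f(x)$.

\begin{lemma}\label{conv}
Suppose {\rm(i)} and put $m(\lambda):=-\lambda\varphi'(\lambda)/\varphi(\lambda)$.
\begin{itemize}
\item[\rm(a)] As $\lambda\to0+$, we have $\varphi(\lambda)\sim\Gamma(\omega+1)V(1/\lambda)$ and $m(\lambda)\to\omega$. For fixed $j$, we have $V_j(1/\lambda)\sim\varphi(\lambda)^j/\Gamma(\omega j+1)$.
\item[\rm(b)] There is $\lambda^*\in(0,1/4]$ such that, for $\lambda\in(0,\lambda^*]$, $j\in\mn_0$, $x\in\mr$ and $f\in\mathcal{M}$,
$$V_j(x)\leq\frac{C\varphi(\lambda)^je^{\lambda x}}{\sqrt{j+1}},\qquad(f*V_j)(x)\leq\frac{C\varphi(\lambda)^je^{\lambda x}}{\sqrt{j+1}}\,\widehat f(\lambda).$$
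\item[\rm(c)] For each $A>0$, uniformly in $x$ with $|\lambda x-jm(\lambda)|\leq A$,
$$V_j(x)~\sim~(2\pi\omega j)^{-1/2}\varphi(\lambda)^je^{\lambda x},\quad j\to\infty,\ \lambda\to0+.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first and last relations follow from Karamata's theorem. Let $X_\lambda$ be a random variable such that $X_\lambda/\lambda$ has distribution $e^{-\lambda y}\dd V(y)/\varphi(\lambda)$. For $z>-1$,
$$\me e^{-zX_\lambda}=\varphi((1+z)\lambda)/\varphi(\lambda)\to(1+z)^{-\omega},\quad\lambda\to0+.$$
Thus $X_\lambda$ converges, in distribution and with all moments, to the gamma law with shape $\omega$. In particular, $m(\lambda)=\me X_\lambda\to\omega$ and $\Var X_\lambda\to\omega$.

\smallskip\noindent(b) Put $\chi_\lambda(w):=\me\exp(\ii w(m(\lambda)-X_\lambda))$. Uniformly for small $\lambda$,
\begin{equation}\label{taylor}
\chi_\lambda(w)=1-\tfrac12w^2\Var X_\lambda+O(|w|^3).
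\end{equation}
Also $|\chi_\lambda(w)|\to(1+w^2)^{-\omega/2}$ locally uniformly. Hence for each $B>0$ there is $c_B>0$ such that, for all sufficiently small $\lambda$,
\begin{equation}\label{gauss}
|\chi_\lambda(w)|\leq e^{-c_Bw^2},\quad|w|\leq B.
\end{equation}
Let $Z$ be $\lambda x$ minus the sum of $j$ independent copies of $X_\lambda$, and let $g(z):=e^{-z}\one_{[0,\infty)}(z)$. Then
\begin{equation}\label{tilt}
V_j(x)=\varphi(\lambda)^je^{\lambda x}\,\me g(Z).
\end{equation}
We use the standard smoothing argument for local limit theorems, cf.\ \cite[Chapter 10]{Breiman}. The function
$$\psi(z):=\int_\mr(1-|w|)_+^2e^{\ii wz}\,\dd w=\frac{4(z-\sin z)}{z^3}$$
is positive and continuous, and $\psi(z)\sim4z^{-2}$ as $|z|\to\infty$. So $g/\psi$ is bounded. With $d:=\lambda x-jm(\lambda)$, Fubini's theorem gives
\begin{equation}\label{four}
\me\big[e^{\ii yZ}\psi(Z)\big]=\int_\mr(1-|w-y|)_+^2\,e^{\ii wd}\chi_\lambda(w)^j\,\dd w,\quad y\in\mr.
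\end{equation}
Taking $y=0$ and using \eqref{gauss} with $B=1$ we get $\me g(Z)\leq C\,\me\psi(Z)\leq C(j+1)^{-1/2}$. This is the first bound. The second follows from it, because $(f*V_j)(x)=\int V_j(x-y)\,\dd f(y)$.

\smallskip\noindent(c) Consider any sequence along which $j\to\infty$, $\lambda\to0$ and $|d|\leq A$. Replace $w$ by $w/\sqrt j$ in \eqref{four}. By \eqref{taylor}, \eqref{gauss} and dominated convergence,
$$\sqrt{2\pi\omega j}\ \me\big[e^{\ii yZ}\psi(Z)\big]~\to~2\pi(1-|y|)_+^2=\int_\mr e^{\ii yz}\psi(z)\,\dd z,\quad y\in\mr.$$
By L\'evy's continuity theorem, the finite measures $\sqrt{2\pi\omega j}\,\psi(z)\mmp\{Z\in\dd z\}$ converge weakly to $\psi(z)\dd z$. Integrating the bounded function $g/\psi$, whose only discontinuity is at $0$, we obtain $\sqrt{2\pi\omega j}\,\me g(Z)\to1$. It remains to use \eqref{tilt}.
\end{proof}

The next lemma shows that, for sums of monotone processes, taking a supremum costs only a logarithmic factor.

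\begin{lemma}\label{max}
Let $X=\sum_iX_i$, where the $X_i$ are nonnegative, nondecreasing, right-continuous processes on $[0,y]$. Assume that $A:=\me X(y)<\infty$ and put $X^*:=\sup_{x\in[0,\,y]}|X(x)-\me X(x)|$.
\begin{itemize}
\item[\rm(a)] If the $X_i$ are independent and finite in number, then for $p\in(1,2]$
$$\me X^*\leq1+C\log(2+A)\Big(\sum_i\me\sup_{x\in[0,\,y]}|X_i(x)-\me X_i(x)|^p\Big)^{1/p}.$$
\item[\rm(b)] Let $X_i(x)=\one_{\{Z_i\geq r(x)\}}$, where $(Z_i)_{i\in\mn}$ are the occupancy numbers of $n$ balls in Karlin's scheme with deterministic probabilities, and $r:[0,y]\to\mn$ is nonincreasing and right-continuous. Then
$$\me X^*\leq C\log(2+A)(1+\sigma^2)^{1/2},\quad\text{where}\quad\sigma^2:=\sup_{x\in[0,\,y]}\sum_i\Var X_i(x)\leq A.$$
\end{itemize}
The constants are absolute.
\end{lemma}

\begin{proof}
Put $f:=\me X$. Starting from $x_0=0$, let $x_l$ be the first point at which $f\geq f(x_{l-1})+1$, or $y$ if there is no such point. We reach $y$ in at most $A+1$ steps, and $f(x_l-)\leq f(x_{l-1})+1$. For $x\in[x_{l-1},x_l)$, monotonicity gives
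$$(X-f)(x_{l-1})-1\leq(X-f)(x)\leq(X-f)(x_l-)+1.$$
Thus $X^*\leq1+\max_{x\in I}|(X-f)(x)|$, where $I$ consists of the points $x_l$ and the left limits $x_l-$. It has $M\leq2A+3$ elements.

\smallskip\noindent(a) Put $Y_i:=X_i-\me X_i$. These processes and their left limits are centered. Let $\varepsilon_i$ be independent random signs. By symmetrisation and the bound for the maximum of $2M$ sub-Gaussian variables,
$$\me\max_{x\in I}\Big|\sum_iY_i(x)\Big|\leq2\,\me\max_{x\in I}\Big|\sum_i\varepsilon_iY_i(x)\Big|\leq2\sqrt{2\log(2M)}\ \me\Big(\sum_i\sup_x Y_i(x)^2\Big)^{1/2}.$$
Now bound the $\ell^2$-norm by the $\ell^p$-norm and apply Jensen's inequality.

\smallskip\noindent(b) Multinomial vectors are negatively associated \cite{JP}. Consequently, the mean of a product of nonnegative functions of distinct coordinates, all monotone in the same direction, is at most the product of the means. Together with $e^z\leq1+z+z^2$ for $|z|\leq1$, this gives
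$$\me\exp\big(\theta(X(x)-f(x))\big)\leq e^{\theta^2\sigma^2},\quad|\theta|\leq1,$$
first for finite subsums of $X$ and then, by Fatou's lemma, for $X$. The same holds for left limits, because $r$ takes finitely many values. By Jensen's inequality, $\theta\,\me\max_{x\in I}|(X-f)(x)|\leq\log(2M)+\theta^2\sigma^2$ for $\theta\in(0,1]$. Choose $\theta=(1+\sigma^2)^{-1/2}$.
\end{proof}

Suppose (iii) and let $h_n\to\infty$. By Skorokhod's representation theorem, we can realise $W$ and copies $W_n$ of $(N(h_n\cdot)-V(h_n\cdot))/a(h_n)$ on one probability space so that $W_n\to W$ a.s.\ in the $M_1$-topology. The next lemma refers to this coupling. It is a uniform version of a continuous mapping argument used in \cite{Iks13,IMS}.

\begin{lemma}\label{cmt}
Suppose {\rm(ii)} and {\rm(iii)}. Let $\Theta$ be a compact metric space, and let $\nu_{n,\vartheta}$ and $\nu_\vartheta$, $\vartheta\in\Theta$, be finite measures on $[0,\infty)$. Assume that $\nu_{n,\vartheta_n}\to\nu_\vartheta$ weakly whenever $\vartheta_n\to\vartheta$, and that $\nu_{n,\vartheta}([z,\infty))\leq Ce^{-cz}$ for some $c>0$, all $z\geq0$, all $\vartheta$ and all large $n$. If the $\nu_\vartheta$ have no atoms, or if $W$ is a.s.\ continuous, then
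$$\sup_{\vartheta\in\Theta}\Big|\int W_n\,\dd\nu_{n,\vartheta}-\int W\,\dd\nu_\vartheta\Big|~\tp~0.$$
\end{lemma}

\begin{proof}
Convergence in the $M_1$-topology implies that the $W_n$ are uniformly bounded on compact sets, and that $W_n(z_n)\to W(z)$ if $z_n\to z$ and $W$ is continuous at $z$; see \cite[Sections 12.5 and 12.9]{Whitt}. The discontinuities of $W$ are countable, so they form a null set for every $\nu_\vartheta$. For $L\in\mn$ take a continuous function $g_L$ with $\one_{[0,L]}\leq g_L\leq\one_{[0,L+1]}$. By the extended continuous mapping theorem, almost surely,
$$\int W_ng_L\,\dd\nu_{n,\vartheta_n}\to\int Wg_L\,\dd\nu_\vartheta\quad\text{for all sequences }\vartheta_n\to\vartheta.$$
Since $\Theta$ is compact, the truncated integrals converge uniformly in $\vartheta$.

By \eqref{Lp} and Potter's bound \cite[Theorem 1.5.6]{BGT}, $\me\sup_{z\leq l}|W_n(z)|\leq Cl^{\gamma+1}$ for $l\geq1$ and large $n$. Fatou's lemma gives a bound of the same form for $W$, which also shows that $\mathcal{L}$ is well defined and continuous. For both $W_n$ and $W$, the supremum over $\vartheta$ of the truncation error is therefore dominated by a random variable with mean at most $C\sum_{l\geq L}e^{-cl}(l+1)^{\gamma+1}$. This tends to $0$ as $L\to\infty$.
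\end{proof}

\subsection{Conditional means of the occupancy counts}

Let $\cF$ be the $\sigma$-algebra generated by the whole environment, and put
$$\Phi_{n,j}(s):=\me(K_{n,j}(s)\mid\cF),\qquad\Psi_{n,j}(s):=\me(K_{n,j}(s)\mid\cF_1).$$
In \cite{GI} the count $K_{n,j}(s)$ is approximated by $N_j(st)$. We use an exact identity instead. On an auxiliary probability space, with probability $\bP$ and expectation $\bE$, let $e^{-\tau}$ be the $\lceil n^{1-s}\rceil$th smallest of $n$ independent uniform variables on $(0,1)$. The dependence of $\tau$ on $n$ and $s$ is suppressed.

\begin{lemma}\label{tau}
For all $n\geq2$, $j\in\mn$ and $s\in[0,1]$,
\begin{equation}\label{ident}
\Phi_{n,j}(s)=\bE N_j(\tau),\qquad\Psi_{n,j}(s)=\bE(N*V_{j-1})(\tau),\qquad\me K_{n,j}(s)=\bE V_j(\tau).
\end{equation}
Moreover,
\begin{equation}\label{taumom}
\bE e^{|\tau-st|/2}\leq5,\quad\text{whence}\quad\bE e^{\lambda\tau}\leq5e^{\lambda st}\quad\text{for }\lambda\in(0,1/2].
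\end{equation}
\end{lemma}

\begin{proof}
Put $r:=\lceil n^{1-s}\rceil$. Given $\cF$, the variable $Z_n(v)$ is binomial with parameters $n$ and $P(v)$. Hence
$$\mmp\{Z_n(v)\geq r\mid\cF\}=\bP\{e^{-\tau}\leq P(v)\}=\bP\{T(v)\leq\tau\}.$$
Summing over $|v|=j$ gives the first identity. The other two follow from $\me(N_j(x)\mid\cF_1)=(N*V_{j-1})(x)$.

The variable $e^{-\tau}$ has the beta$(r,n+1-r)$ distribution. Put $Y:=ne^{-\tau}/r$. Then $\bE Y\leq1$. If $r\geq2$, then $\bE Y^{-1}=r/(r-1)\leq2$. If $r=1$, then $\bP\{Y\leq y\}\leq y$. In either case $\bE Y^{-1/2}\leq2$. Since $n^{1-s}\leq r\leq2n^{1-s}$, we have $|\tau-st|\leq|\log Y|+\log2$. Thus $\bE e^{|\tau-st|/2}\leq\sqrt2\,\bE(Y^{1/2}+Y^{-1/2})\leq3\sqrt2$.
\end{proof}

\subsection{Proof of Theorem \ref{root}}

Throughout, $0<\lambda\leq\lambda^*$. Note that $\varphi(\lambda)\geq\varphi(1)=1$.

\smallskip\noindent{\sc Step 1: a pathwise bound}. Let $N^{(v)}(x):=\#\{i:-\log P^{(v)}_i\leq x\}$ and, for $k\in\mn$,
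$$\Delta_k(x):=N_{k+1}(x)-(N_k*V)(x)=\sum_{|v|=k}\big(N^{(v)}(x-T(v))-V(x-T(v))\big).$$
A telescoping sum gives
\begin{equation}\label{tele}
N_j-N*V_{j-1}=\sum_{k=1}^{j-1}\Delta_k*V_{j-k-1},\quad j\geq2.
\end{equation}
Define random elements of $\mathcal{M}$ by setting, for $y\geq0$,
$$D_k(y):=\sup_{x\leq y}|\Delta_k(x)|,\qquad H_{n,j}(y):=\sup_{0\leq s\leq\min(1,\,y/t)}|K_{n,j}(s)-\Phi_{n,j}(s)|,$$
and let $G_{n,k}:=D_k+H_{n,k+1}$. By \eqref{tele}, Lemma \ref{tau} and Lemma \ref{conv}(b),
$$|\Phi_{n,j}(s)-\Psi_{n,j}(s)|\leq\sum_{k=1}^{j-1}\bE(D_k*V_{j-k-1})(\tau)\leq Ce^{\lambda st}\sum_{k=1}^{j-1}\frac{\varphi(\lambda)^{j-k-1}}{\sqrt{j-k}}\,\widehat D_k(\lambda).$$
By \eqref{chern}, $|K_{n,j}(s)-\Phi_{n,j}(s)|\leq e^{\lambda st}\widehat H_{n,j}(\lambda)$. Since $(j-k)(k+1)\geq j$ for $1\leq k\leq j-1$, these two bounds yield
\begin{equation}\label{path}
|K_{n,j}(s)-\Psi_{n,j}(s)|\leq Cj^{-1/2}\varphi(\lambda)^{j-1}e^{\lambda st}\sum_{k\geq1}\sqrt{k+1}\,\varphi(\lambda)^{-k}\,\widehat G_{n,k}(\lambda),\quad j\geq2.
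\end{equation}
The series depends on neither $j$ nor $s$.

\smallskip\noindent{\sc Step 2: the terms of the series}. We claim that, for some $\rho\in(0,1)$,
\begin{equation}\label{term}
\me\,\widehat G_{n,k}(\lambda)\leq Ca(1/\lambda)\varphi(\lambda)^{\rho k},\quad k\in\mn,\ n\geq2.
\end{equation}
Put $\delta:=\frac12\min(1,\gamma/\omega)$ and choose $\varepsilon>0$ so small that
$$\rho:=\max(1/p,\,1-\delta)+2\varepsilon<1.$$

Fix $y\geq0$ and condition on $\cF_k$. On $[0,y]$, the process $\Delta_k$ is the centered sum of the $N_k(y)$ independent monotone processes $N^{(v)}(\cdot-T(v))$ with $T(v)\leq y$. Lemma \ref{max}(a) applies with $A\leq V(y)N_k(y)$. Put $q:=1/p+\varepsilon<1$. Using \eqref{Lp} and $\log(2+A)\leq C(1+A)^\varepsilon$ we obtain
$$\me(D_k(y)\mid\cF_k)\leq Ca(y)(1+V(y))^\varepsilon N_k(y)^q.$$
The summand $1$ in Lemma \ref{max}(a) has been absorbed, because $a\geq1$ and $D_k(y)=0$ when $N_k(y)=0$. By Jensen's inequality and \eqref{chern}, $\me[N_k(y)^q]\leq\varphi(\lambda)^{qk}e^{q\lambda y}$. Therefore
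\begin{align*}
\me\,\widehat D_k(\lambda)&\leq C\varphi(\lambda)^{qk}\,\lambda\int_0^\infty e^{-(1-q)\lambda y}a(y)(1+V(y))^\varepsilon\,\dd y\\
&\leq Ca(1/\lambda)\varphi(\lambda)^{qk+\varepsilon}\leq Ca(1/\lambda)\varphi(\lambda)^{\rho k},
\end{align*}
where the second inequality follows from Karamata's theorem and Lemma \ref{conv}(a).

Next condition on $\cF$ and apply Lemma \ref{max}(b) to $K_{n,j}(\cdot)$ on $[0,\min(1,y/t)]$. This gives $\me(H_{n,j}(y)\mid\cF)\leq C(1+A)^{1/2+\varepsilon}$ with $A=\Phi_{n,j}(\min(1,y/t))$. By Lemma \ref{tau} and \eqref{chern}, $\me A\leq5\varphi(\lambda)^je^{\lambda y}$. Since $1/2+\varepsilon<1$, Jensen's inequality and integration over $y$ give
$$\me\,\widehat H_{n,k+1}(\lambda)\leq C\varphi(\lambda)^{(k+1)(1/2+\varepsilon)}.$$
For $k\geq1$ we have $(k+1)(1/2+\varepsilon)\leq\delta+k(1-\delta+2\varepsilon)\leq\delta+\rho k$, because $\delta\leq1/2$. Also $\varphi(\lambda)^\delta\leq Ca(1/\lambda)$, because $\omega\delta<\gamma$. This proves \eqref{term}.

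\smallskip\noindent{\sc Step 3: uniformity in $\lambda$}. By regular variation there is $c>0$ with $\varphi(2\lambda)\geq c\varphi(\lambda)$ for $\lambda\leq\lambda^*$. Choose $\lambda_0\leq\lambda^*$ so that $\varphi(\lambda_0)^{\rho-1}\leq c/2$. Put $\kappa:=\omega(1-\rho)/3$ and $\lambda_l:=2^{-l}\lambda_0$. For $\lambda\in[\lambda_l,2\lambda_l]$, $l\in\mn$, monotonicity shows that the series in \eqref{path} is at most
$$\Sigma_{n,l}:=\sum_{k\geq1}\sqrt{k+1}\,(c\varphi(\lambda_l))^{-k}\,\widehat G_{n,k}(\lambda_l).$$
By \eqref{term},
$$\me\,\Sigma_{n,l}\leq Ca(1/\lambda_l)\sum_{k\geq1}\sqrt{k+1}\,\big(c^{-1}\varphi(\lambda_l)^{\rho-1}\big)^k\leq Ca(1/\lambda_l)\varphi(\lambda_l)^{\rho-1}\leq Ca(1/\lambda_l)\lambda_l^{2\kappa}.$$
Hence the mean of $\sum_{l\geq1}\Sigma_{n,l}/(a(1/\lambda_l)\lambda_l^\kappa)$ is at most $C\sum_l\lambda_l^\kappa$, for every $n$. Finally, $a(1/\lambda_l)\lambda_l^\kappa\leq Ca(1/\lambda)\lambda^\kappa$ for $\lambda\in[\lambda_l,2\lambda_l]$. So \eqref{rootineq} holds with $\Xi_n$ a constant multiple of this sum over $l$. \qed

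\subsection{Proof of Theorem \ref{main}}

For any $h>0$, identities \eqref{ident} give
\begin{equation}\label{lin}
\Psi_{n,j}(s)-\me K_{n,j}(s)=\int_{[0,\infty)}\big(N(hz)-V(hz)\big)\,\pi_{n,j,s,h}(\dd z).
\end{equation}
Here $\pi_{n,j,s,h}$ is the image of $\bP\{\tau\in\dd x\}\,\dd V_{j-1}(y)$ under $(x,y)\mapsto(x-y)/h$, restricted to $[0,\infty)$. That is,
$$\pi_{n,j,s,h}([z,\infty))=\bE V_{j-1}(\tau-hz),\quad z\geq0.$$
We apply Lemma \ref{cmt} to \eqref{lin} and bound $K_{n,j}-\Psi_{n,j}$ by Theorem \ref{root}. We shall also need the function
$$J(y):=\sup_{x\leq y}\big(V(x)-V(x-1)\big),$$
which belongs to $\mathcal{M}$.

\smallskip\noindent{\sc Proof of} (a). Fix $j\geq2$, take $h=t$ and put $\nu_{n,s}:=\pi_{n,j,s,t}/V_{j-1}(t)$. If $s=s_n\to s_0$, then $\tau/t\to s_0$ in $\bP$-probability by \eqref{taumom}. By Lemma \ref{conv}(a) and monotonicity,
$$V_{j-1}(\tau-tz)/V_{j-1}(t)\to(s_0-z)_+^{\omega(j-1)}$$
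in $\bP$-probability. By \eqref{chern} with $\lambda=1/t$, the left-hand side is at most $Ce^{\tau/t-z}$, and $e^{\tau/t}$ is bounded in $L^2(\bP)$ for $t\geq4$. Therefore
$$\nu_{n,s_n}([z,\infty))\to(s_0-z)_+^{\omega(j-1)},\qquad\nu_{n,s}([z,\infty))\leq Ce^{-z},\quad z\geq0.$$
The limit measure has no atoms, and the integral of $W$ against it is $R_j(s_0)$. Lemma \ref{cmt} gives \eqref{early} with $\Psi_{n,j}$ in place of $K_{n,j}$. The convergence is joint in $j$, because the coupling does not depend on $j$. By \eqref{rootineq} with $\lambda=1/t$ and Lemma \ref{conv}(a),
$$\sup_{s\in[0,1]}\frac{|K_{n,j}(s)-\Psi_{n,j}(s)|}{a(t)V_{j-1}(t)}\leq C\,\Xi_nt^{-\kappa}~\tp~0.$$
In this paragraph $C$ may depend on the fixed $j$. This proves \eqref{early}.

Now let $j=1$, and assume that $W$ is continuous and that \eqref{lev1} holds. The measure $\pi_{n,1,s,t}$ is the law of $\tau/t$. By \eqref{taumom}, Lemma \ref{cmt} applies with $\nu_s$ the unit mass at $s$. Since $\Psi_{n,1}=\Phi_{n,1}$, it remains to show that $H_{n,1}(t)/a(t)\tp0$. We use Lemma \ref{max}(b) conditionally on $\cF$. Here $\me A=\me K_{n,1}(1)\leq C\varphi(1/t)$, so $\log(2+A)/\log t$ is bounded in probability. By \eqref{taumom}, the conditional variance of the indicator of box $k$ is
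$$\bP\{\tau\geq T(k)\}\,\bP\{\tau<T(k)\}\leq5e^{-|T(k)-st|/2}.$$
Grouping the $T(k)$ into unit intervals gives
$$\sigma^2\leq C\sum_{l\geq0}e^{-l/2}\sup_{x\leq t+l}\big(N(x)-N(x-1)\big).$$
By \eqref{Lp} and \eqref{lev1},
$$\me\sigma^2\leq C\sum_{l\geq0}e^{-l/2}\big(a(t+l)+J(t+l)\big)=O(a(t)+t^\beta).$$
Thus $H_{n,1}(t)/((a(t)+t^\beta)^{1/2}\log t)$ is bounded in probability. The denominator is $o(a(t))$, because $\gamma>0$ and $\beta<2\gamma$.

\smallskip\noindent{\sc Proof of} (b). Fix a compact set $\Theta\subset(0,\infty)\times(0,1]$, on which the constants may now depend. Write $h=h_n$ and, for $(u,s)\in\Theta$, $j=\lfloor j_nu\rfloor$. The function $\log\varphi$ is strictly convex, and its derivative is $-m(\lambda)/\lambda\sim-\omega/\lambda$ as $\lambda\to0+$. So, for large $n$, the infimum in \eqref{mean} is attained at the unique $\lambda=\lambda(n,u,s)$ satisfying
\begin{equation}\label{saddle}
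\lambda st=jm(\lambda),
\end{equation}
and $\lambda h\to\omega u/s$ uniformly on $\Theta$. Put $b:=(2\pi\omega j)^{-1/2}\varphi(\lambda)^je^{\lambda st}$.

Let $(u,s)=(u_n,s_n)\to(u_0,s_0)$ in $\Theta$, and put $\theta:=\omega u_0/s_0$. Fix $i\in\{0,1\}$ and $z\geq0$. By \eqref{saddle} and \eqref{taumom},
$$\lambda(\tau-hz)-(j-i)m(\lambda)=\lambda(\tau-st)-\lambda hz+im(\lambda)$$
is bounded in $\bP$-probability, and the first summand on the right tends to $0$. Lemma \ref{conv}(c) shows that
$$b^{-1}\varphi(\lambda)^iV_{j-i}(\tau-hz)\to e^{-\theta z}$$
in $\bP$-probability. By Lemma \ref{conv}(b), the left-hand side is at most $Ce^{\lambda(\tau-st)}e^{-\lambda hz}$, which is bounded in $L^2(\bP)$. Hence the $\bE$-expectations converge too.

The case $i=0$, $z=0$ gives $\me K_{n,j}(s)\sim b$, and Lemma \ref{conv}(c) gives $V_j(st)\sim b$. As the convergent sequence in $\Theta$ was arbitrary, \eqref{mean} holds uniformly on $\Theta$.

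Now put $\nu_{n,u,s}:=V(h)\,\pi_{n,j,s,h}/\me K_{n,j}(s)$. We have $V(h)/\varphi(\lambda)\to\theta^\omega/\Gamma(\omega+1)$ by Lemma \ref{conv}(a). So the case $i=1$ gives, for some $c>0$,
$$\nu_{n,u_n,s_n}([z,\infty))\to\frac{\theta^\omega e^{-\theta z}}{\Gamma(\omega+1)},\qquad\nu_{n,u,s}([z,\infty))\leq Ce^{-cz},\quad z\geq0.$$
The limit measure has no atoms, and the integral of $W$ against it is $\mathcal{L}(\theta)$. By \eqref{lin} and Lemma \ref{cmt}, relation \eqref{inter} holds with $\Psi_{n,j}(s)$ in place of the numerator $K_{n,j}(s)$. Finally, \eqref{rootineq} with $\lambda$ as in \eqref{saddle} gives
$$\sup_\Theta\frac{V(h)}{a(h)}\,\frac{|K_{n,j}(s)-\Psi_{n,j}(s)|}{\me K_{n,j}(s)}\leq C\,\Xi_n\sup_\Theta\frac{V(h)\,a(1/\lambda)}{\varphi(\lambda)\,a(h)}\,\lambda^\kappa\leq C\,\Xi_nh^{-\kappa}~\tp~0.$$

\smallskip\noindent{\sc Proof of} (c). For real $x$ and $d$ we have $|V(x+d)-V(x)|\leq(1+|d|)J(x+|d|)$. Convolving with $V_{j-1}$ gives
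$$|V_j(x+d)-V_j(x)|\leq(1+|d|)\,(J*V_{j-1})(x+|d|),\quad j\in\mn.$$
Take $x=st$ and $d=\tau-st$. By Lemmas \ref{conv}(b) and \ref{tau}, for $\lambda\leq\lambda^*$,
$$|\me K_{n,j}(s)-V_j(st)|\leq C\,\widehat J(\lambda)\,j^{-1/2}\varphi(\lambda)^{j-1}e^{\lambda st}.$$
Under \eqref{smooth} we have $J(y)=o(a(y))$, hence $\widehat J(\lambda)=o(a(1/\lambda))$ as $\lambda\to0+$. The last bound therefore has the form of \eqref{rootineq}, with $o(1)$ in place of $\Xi_n\lambda^\kappa$. With $\lambda$ chosen as in the proofs of (a) and (b), it is negligible in both settings. Together with \eqref{mean}, this proves (c). \qed

\section{The homogeneous residual allocation model}

Let the fragmentation law be given by \eqref{BS}. Put $\xi_k:=|\log U_k|$, $\eta_k:=|\log(1-U_k)|$, $\mu:=\me\xi_1$, $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$. Then $T(k)=S_{k-1}+\eta_k$. We consider two cases, neither of which imposes any further condition on $\eta_1$.
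\begin{itemize}
\item[(A)] $\mu<\infty$ and $(\mu k-S_k)/c(k)$ converges in distribution to $\mathcal{S}_\alpha(1)$. Here $\alpha\in(1,2]$, the function $c$ is regularly varying with index $1/\alpha$, and $\mathcal{S}_\alpha$ is a nondegenerate centered $\alpha$-stable L\'evy process.
\item[(B)] $x\mapsto\mmp\{\xi_1>x\}$ is regularly varying with index $-\alpha$, where $\alpha\in(0,1)$. In this case $\mathcal{Z}_\alpha$ denotes the inverse $\alpha$-stable subordinator normalised by $\me\mathcal{Z}_\alpha(y)=y^\alpha$.
\end{itemize}

\begin{thm}\label{sieve}
Let $j_n\to\infty$, $j_n=o(\log n)$ and $h_n=(\log n)/j_n$. Locally uniformly in $(u,s)\in(0,\infty)\times(0,1]$, we have in case {\rm(A)}
$$\frac{\mu^{1/\alpha}h_n}{c(h_n)}\bigg(\frac{K_{n,\lfloor j_nu\rfloor}(s)}{V_{\lfloor j_nu\rfloor}(s\log n)}-1\bigg)~\Rightarrow~\frac us\int_{[0,\infty)}e^{-uy/s}\,\dd\mathcal{S}_\alpha(y),$$
and in case {\rm(B)}
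$$\frac{K_{n,\lfloor j_nu\rfloor}(s)}{V_{\lfloor j_nu\rfloor}(s\log n)}~\Rightarrow~\frac{(\alpha u/s)^\alpha}{\Gamma(\alpha+1)}\int_{[0,\infty)}e^{-\alpha uy/s}\,\dd\mathcal{Z}_\alpha(y).$$
\end{thm}

If $\sigma^2:=\Var\xi_1\in(0,\infty)$, then (A) holds with $c(x)=\sigma\sqrt x$ and $\mathcal{S}_2$ a standard Brownian motion. So, for integers $j_n\to\infty$ with $j_n=o(\log n)$,
$$\Big(\frac{\mu\log n}{\sigma^2j_n}\Big)^{1/2}\bigg(\frac{K_{n,j_n}(1)}{V_{j_n}(\log n)}-1\bigg)$$
converges in distribution to the centered normal law with variance $1/2$. For uniform $U_1$ we have $\mu=\sigma=1$ and $V_j(x)=x^j/j!$, so the centering is explicit. In general the centering cannot be replaced by its leading term, see \cite[Proposition 2.3]{IMS}.

Theorem \ref{sieve} follows from Theorem \ref{main}, integration by parts and the next lemma. Functional limit theorems for $N$ in this model go back to \cite{AIM}. Condition (ii) was checked in \cite{GI} when $\me\xi_1^2+\me\eta_1<\infty$.

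\begin{lemma}\label{check}
Conditions {\rm(i)}--{\rm(iii)} and \eqref{smooth} hold in both cases. In case {\rm(A)}, $V(t)\sim t/\mu$, $a(t)=\mu^{-1-1/\alpha}c(t)$ and $W=\mathcal{S}_\alpha$. In case {\rm(B)}, $\omega=\alpha$, $a=V$ and $W(y)=\mathcal{Z}_\alpha(y)-y^\alpha$.
\end{lemma}

\begin{proof}
Let $\cN(x):=\#\{k\geq0:S_k\leq x\}$, let $\cU:=\me\cN$, and let $F$ be the distribution function of $\eta_1$. Put $\bar N:=\cN*F$, so that $V=\cU*F=\me\bar N$. The increment $\cN(x+y)-\cN(x)$ is stochastically dominated by $\cN(y)$, and $\cN(1)$ has moments of all orders. By Minkowski's inequality,
\begin{equation}\label{incr}
\|\bar N(y)-\bar N(x)\|_4\leq C(1+y-x),\quad x\leq y.
\end{equation}
In particular $V(t+1)-V(t)=O(1)$, which gives \eqref{smooth}. By renewal theory, $\cU(t)\sim t/\mu$ in case (A), and $\cU(t)\,\mmp\{\xi_1>t\}\to1/(\Gamma(1-\alpha)\Gamma(1+\alpha))$ in case (B). Since $F(L)\,\cU(t-L)\leq V(t)\leq\cU(t)$ for each $L>0$, we have $V\sim\cU$. This proves (i).

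We use two instances of Theorem 1.1 in \cite{Iks13}. In case (A), with $b(x):=\mu^{-1}\int_0^xF(y)\,\dd y$,
\begin{equation}\label{shot}
\big(\bar N(t\,\cdot)-b(t\,\cdot)\big)/a(t)~\Rightarrow~\mathcal{S}_\alpha(\cdot)
\end{equation}
in the $M_1$-topology. In case (B), $\cN(t\,\cdot)/\cU(t)\Rightarrow\mathcal{Z}_\alpha(\cdot)$ in the $J_1$-topology.

\smallskip\noindent{\sc Case} (A). We first show that $M:=N-\bar N$ satisfies
\begin{equation}\label{mart}
\Big\|\sup_{x\leq t}|M(x)|\Big\|_2=o(t^{1/2}),\quad t\to\infty.
\end{equation}
The variable $M(x)=\sum_{k\geq1}(\one_{\{S_{k-1}+\eta_k\leq x\}}-F(x-S_{k-1}))$ is a sum of martingale differences, so $\me M(x)^2\leq\cU(x)-V(x)=o(x)$. For $x<y$, the martingale differences of $M(y)-M(x)$ are bounded by $1$, and their conditional variances sum to at most $\bar N(y)-\bar N(x)$. Rosenthal's inequality for martingales \cite[Theorem 2.12]{HH} and \eqref{incr} give
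$$\me(M(y)-M(x))^4\leq C(1+y-x)^2.$$
For $l\in\mn_0$ and $m\in\mn$, dyadic chaining now yields
$$\Big\|\max_{0\leq i\leq m}|M(l+i)-M(l)|\Big\|_4\leq C\sum_{d\geq0:\,2^d\leq m}(m2^{-d}\,2^{2d})^{1/4}\leq Cm^{1/2}.$$
As $N$ and $\bar N$ are nondecreasing, for $x\in[i,i+1]$
$$|M(x)-M(i)|\leq|M(i+1)-M(i)|+\bar N(i+1)-\bar N(i).$$
The right-hand side is bounded in $L^4$, so $\|\sup_{x\in[l,\,l+m]}|M(x)-M(l)|\|_4\leq Cm^{1/2}$. Fix $L\in\mn$ and take $m=\lceil t/L\rceil$. Then
$$\Big\|\sup_{x\leq t}|M(x)|\Big\|_2\leq\sum_{i=0}^{L-1}\|M(im)\|_2+CL^{1/4}m^{1/2}=\big(CL^{-1/4}+o(1)\big)t^{1/2}.$$
Letting $L\to\infty$ proves \eqref{mart}. Since $t^{1/2}=O(c(t))$, it suffices to check (ii) and (iii) with $\bar N$ in place of $N$.

Fix $1<p<q<\alpha$ and put $S_k^*:=\max_{i\leq k}|S_i-\mu i|$. For sums attracted to an $\alpha$-stable law, $\|S_k-\mu k\|_q=O(c(k))$; see \cite{AG}. By Doob's inequality, $\|S_k^*\|_q=O(c(k))$. Put $m:=\lceil2t/|\log\me e^{-\xi_1}|\rceil$. For $t\geq1$ and $l\in\mn$,
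$$\mmp\{\cN(t)>lm\}=\mmp\{S_{lm}\leq t\}\leq e^{t-2lt}\leq e^{-l}.$$
By H\"older's inequality and Potter's bound,
$$\|S^*_{\cN(t)}\|_p\leq\sum_{l\geq0}\|S^*_{(l+1)m}\|_q\,e^{-l(1/p-1/q)}=O(c(t)).$$
Furthermore,
$$\sup_{x\in[0,\,t]}|\bar N(x)-b(x)|\leq\sup_{x\in[0,\,t]}|\cN(x)-x/\mu|\leq1+\mu^{-1}S^*_{\cN(t)}.$$
So the left-hand side has $L^p$-norm $O(a(t))$. By uniform integrability we may take means in \eqref{shot} at time $1$, which gives $V(t)-b(t)=o(a(t))$. Hence $\sup_{x\in[0,\,t]}|V(x)-b(x)|=o(a(t))$, and both (ii) and (iii) follow.

\smallskip\noindent{\sc Case} (B). We have $\sup_{x\leq t}|N(x)-V(x)|\leq\cN(t)+V(t)$ and $\me\cN(t)^2\leq2(\cU*\cU)(t)\leq2\,\cU(t)^2$. So (ii) holds with $p=2$. Since $N\leq\cN$ and $\me(\cN(x)-N(x))=o(\cU(x))$, the finite-dimensional distributions of $N(t\,\cdot)/V(t)$ converge to those of $\mathcal{Z}_\alpha$. The paths are monotone and the limit is continuous, so the convergence is functional. Subtracting $V(ty)/V(t)$, which tends to $y^\alpha$ locally uniformly, gives (iii).
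\end{proof}

Iksanov, Marynych and Samoilenko \cite[Section 1]{IMS} predicted that the first-order asymptotics of $K_{n,j}(1)$ changes at each of the levels $j\asymp(\log n)^{1-1/r}$, $r=2,3,\ldots$ Their conjecture is the case $r\geq3$, $j_n=o((\log n)^{1-1/r})$ of the next result; in that case the term $k=r$ tends to zero. The result also covers the transition levels themselves.

\begin{cor}\label{conj}
Let $r\geq2$ be an integer, and suppose that $\me\xi_1^r<\infty$ and $\me\eta_1^{r-1}<\infty$. There are constants $d_2,\ldots,d_r$, with $d_2=\me\xi_1^2/(2\mu)-\me\eta_1$, such that
$$\exp\Big(-\sum_{k=2}^r\frac{d_k\,j_n^k}{(\log n)^{k-1}}\Big)\,\frac{j_n!\,\mu^{j_n}K_{n,j_n}(1)}{(\log n)^{j_n}}~\tp~1$$
for all integer sequences $j_n\to\infty$ with $j_n=O((\log n)^{1-1/r})$.
\end{cor}

\begin{proof}
Theorem \ref{main} applies with $\omega=1$ and $a(x)=\sqrt x$. This follows from Lemma \ref{check} if $\xi_1$ is nondegenerate, and from $N=V$ otherwise. Write $j=j_n$, $t=\log n$ and $\delta=j/t$. By \eqref{inter}, $K_{n,j}(1)/\me K_{n,j}(1)\tp1$, so it remains to expand \eqref{mean}.

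Let $\xi^*$ have density $\mmp\{\xi_1>x\}/\mu$ on $(0,\infty)$. Then
$$\varphi(\lambda)=\frac{\me e^{-\lambda\eta_1}}{1-\me e^{-\lambda\xi_1}}=\frac{e^{g(\lambda)}}{\mu\lambda},\qquad g(\lambda):=\log\me e^{-\lambda\eta_1}-\log\me e^{-\lambda\xi^*}.$$
By \eqref{saddle}, the infimum in \eqref{mean} is attained at $\lambda\sim\delta$. The substitution $\lambda=\delta z$ and Stirling's formula give
$$\me K_{n,j}(1)\sim\frac{t^j}{j!\,\mu^j}\,e^{jI(\delta)},\qquad I(\delta):=\min_{z\in[1/2,\,2]}\big(z-1-\log z+g(\delta z)\big).$$
Both $\eta_1$ and $\xi^*$ have finite moments of order $r-1$. So $g(\lambda)=Q(\lambda)+o(\lambda^{r-1})$ for a polynomial $Q$ with $Q(0)=0$ and $Q'(0)=\me\xi^*-\me\eta_1=d_2$. Replacing $g$ by $Q$ changes $I(\delta)$ by $o(\delta^{r-1})$. After this replacement, the function being minimised is strictly convex for small $\delta$. By the implicit function theorem its minimiser is analytic in $\delta$ near $0$, and it equals $1$ at $\delta=0$. The minimum is therefore analytic too, with value $0$ and derivative $d_2$ at $\delta=0$. Thus
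$$I(\delta)=\sum_{k=2}^rd_k\delta^{k-1}+o(\delta^{r-1}).$$
Since $j\delta^{r-1}=O(1)$, the claim follows.
\end{proof}

\section{A Poisson--Kingman model}

The Poisson--Kingman laws in \cite{GI} are the normalised jumps of a subordinator whose L\'evy measure has a tail of order $|\log x|^q$ at zero, with $q<2$. The following example has $q>2$. Here $\gamma=\omega-1$ and the limit is not Gaussian, so the theorem of \cite{GI} does not apply even to fixed levels.

Let $E_1<E_2<\ldots$ be the arrival times of a unit rate Poisson process $\Pi$. Put
$$L_k:=\exp(-E_k^{1/q}),\qquad L:=\sum_{k\in\mn}L_k,\qquad P_k:=L_k/L.$$
The corresponding L\'evy measure is concentrated on $(0,1)$ and has tail $|\log x|^q$ there. Hence $L$ has finite exponential moments, and $\zeta:=\log L$ is not normally distributed.

\begin{thm}\label{PK}
Let $q>2$. Conditions {\rm(i)}--{\rm(iii)} and \eqref{lev1} hold with $V(t)\sim t^q$, $a(t)=t^{q-1}$ and $W(y)=qy^{q-1}(\me\zeta-\zeta)$. Consequently, \eqref{early} holds with the first level included. If $j_n\to\infty$ and $j_n=o(\log n)$, then locally uniformly
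$$\frac{\log n}{j_n}\bigg(\frac{K_{n,\lfloor j_nu\rfloor}(s)}{\me K_{n,\lfloor j_nu\rfloor}(s)}-1\bigg)~\Rightarrow~\frac{qu}{s}\,(\me\zeta-\zeta).$$
\end{thm}

\begin{proof}
We have $N(x)=\Pi((x-\zeta)_+^q)$. The variable $\zeta$ has moments of all orders, because $\zeta\geq-E_1^{1/q}$ and $\me e^\zeta<\infty$. Fix $\rho\in(1/2,1-1/q)$. Doob's inequality on the intervals $[0,2^l]$ shows that $Y:=\sup_{y\geq0}|\Pi(y)-y|/(1+y)^\rho$ belongs to $L^4$. By Taylor's formula,
$$\sup_{x\in[0,\,t]}|N(x)-x^q+qx^{q-1}\zeta|\leq Y\big(1+(t+|\zeta|)^q\big)^\rho+C\zeta^2(t+|\zeta|)^{q-2}.$$
By the Cauchy--Schwarz inequality, the right-hand side has $L^2$-norm $o(t^{q-1})$. Taking means gives $V(t)=t^q-qt^{q-1}\me\zeta+o(t^{q-1})$. This proves (i), and also \eqref{lev1} with $\beta=q-1$. It follows further that
$$\Big\|\sup_{x\in[0,\,t]}\big|N(x)-V(x)-qx^{q-1}(\me\zeta-\zeta)\big|\Big\|_2=o(t^{q-1}),$$
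which gives (ii) and (iii). Finally, $\mathcal{L}(\theta)=\theta(\me\zeta-\zeta)$ and $V(h_n)/a(h_n)\sim h_n$.
\end{proof}

\end{document}
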